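\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{Indirect Inference With a Budget Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Indirect Inference (I-I) is used when the likelihood is too expensive to compute, yet its efficiency is usually judged against maximum likelihood. We compare it instead with every procedure that one could afford. We consider stationary mixing models with latent states, from which paths can be simulated, and any computing budget that grows at a superlinear power rate or faster and covers a fixed number of simulations. We construct an I-I estimator, with an unconstrained auxiliary model, that respects the budget and is approximately Gaussian uniformly over the parameter space, boundary included. On average over the parameters, no procedure within the budget improves on it by more than a multiple of $\varepsilon$, unless the sample size lies in one of $O(\varepsilon^{-2})$ windows of bounded logarithmic length. The bounds are non-asymptotic and do not depend on the complexity of the simulator. The order $\varepsilon^{-2}$ cannot be improved.
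\end{abstract}

\section{Introduction}

Indirect Inference (I-I), due to Smith (1993), Gourieroux, Monfort and Renault (1993) and Gallant and Tauchen (1996) (hereafter, GT), estimates a structural model by matching auxiliary statistics across observed and simulated data. Its users want three things from these statistics:

\noindent(i) They should be affordable to compute.

\noindent(ii) They should deliver a Gaussian estimator, wherever the true parameter lies.

\noindent(iii) They should not waste information.

Calzolari, Fiorentini and Sentana (2004) (hereafter, CFS) and Frazier and Renault (2020) (hereafter, FR) study how to secure (ii) when the auxiliary model carries inequality constraints. CFS add the Kuhn--Tucker multipliers to the statistics being matched. FR show that one Newton step from the constrained auxiliary estimator achieves the same result without constraints. Both papers compare different uses of a given auxiliary model. Behind them lies the question that GT posed about (iii): would other statistics, or a method other than I-I, have done better?

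The literature addresses this question by comparing I-I with maximum likelihood. Gallant and Long (1997) reach the Cram\'er--Rao bound as the auxiliary model grows. Related results, under various smoothness, Markov or independence conditions, are due to Carrasco et al.\ (2007), Altissimo and Mele (2009), Nickl and P\"otscher (2010) and Kaji, Manresa and Pouliot (2023). More recently, Jiang, Wang and Yang (2026) learn the score by simulation, with guarantees that depend on how well it is learned, and Yan, Beaumont and Prangle (2026) learn likelihoods on batches of a time series. When these methods are efficient, it is because the auxiliary statistics come close to the true score. That can be far too costly: in Section 4.2 we give a regular model where, under a standard cryptographic assumption, no polynomial-time statistic comes close.

Since I-I exists because computation is limited, a more relevant benchmark is the best procedure with the same running time. That procedure might be a particle method, a Markov chain, a neural network, or some non-Gaussian use of constrained estimates. Is anything lost by confining ourselves to I-I?

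The first contribution of this paper is to show that, at all but a few scales of the sample size, nothing is lost. Given moments that identify the $d$ structural parameters, it suffices to add $d$ more. The resulting estimator is uniformly Gaussian, runs within the budget of its competitors, and is as accurate as all of them, up to a tolerance $\varepsilon$ (Theorem 1 and Corollary 1). We do not assume that the score can be approximated, that the observed data are Markov or locally asymptotically normal, or that a filter is stable. Only forward simulation of whole paths is used. For any finite list of competitors, the additional moments can be found by simulation (Theorem 2).

The second contribution is to count the exceptional sample sizes. They fill at most $O(\varepsilon^{-2})$ windows of the form $[m,Km)$, with $K$ polynomial in $1/\varepsilon$. There are one-dependent models that require this many windows, however large $K$ is taken (Theorem 3).

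The argument is as follows. If a competitor beats the current estimator at sample size $m$, it can be turned into a statistic that is closer to the score of $m$ observations. Once the sample is much longer than $m$, that statistic can be averaged over blocks and matched like any other moment. Averaging preserves information per observation, produces normality, and costs less than running the competitor on the whole sample. As information per observation is bounded, I-I can be beaten only a bounded number of times.

Several ideas here come from elsewhere. Improving a predictor until no affordable test refutes it is the method of Trevisan, Tulsiani and Vadhan (2009), Jetchev and Pietrzak (2014) and Dwork et al.\ (2021). Their predictors have no particular form and are generally more expensive than the tests. Dwork and Tankala (2025) remove the extra cost at a budget that depends on the target, and B\l{}asiok et al.\ (2024) bound the number of unlucky network sizes by a counting argument like ours. The closest statistical result we know is that of Marcussen, Putterman and Vadhan (2025), who determine, up to constant factors, how many independent observations a small circuit needs to distinguish two distributions. We also use the generator form of Stein's method (Barbour, 1990; G\"otze, 1991), which Rosa (2026) applies to exact posteriors, and Le Cam's device of one Newton step from a discretized pilot.

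Two qualifications apply. Optimality is averaged over the parameter, since superefficient estimators rule out pointwise optimality. Also, our tuning constants are chosen to shorten the proofs and are too large for practical use.

Section two describes the model and the competitors. Section three constructs the estimator and states the results. Section four gives examples, Section five concludes, and the appendix contains the proofs.

\section{The Structural Model and Its Feasible Estimators}

We observe $Y_T=(y_1,\dots,y_T)$. Under $P_\theta$, with $\theta\in\Theta=[0,1]^d$, the complete data $\{x_t\}$ (states and shocks) are strictly stationary, and $y_t$ is a measurable function of $x_t$ that does not involve $\theta$. Both take values in standard Borel spaces. We allow $x_t=y_t$, and lags can be included by stacking. A simulator returns independent draws of $Y_T$ from $P_\theta$ for any $T$ and any $\theta\in\Theta$. It is never asked to continue an observed path or to run outside $\Theta$. All statistics may use random numbers whose law does not depend on $\theta$, so they may call the simulator.

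\subsection{Assumptions}

Fix a constant $\Lambda\geq1$. The following conditions are imposed for all $T\ge1$ and $\theta\in\Theta$.

\head{Assumption A1} $(x_1,\dots,x_T)$ has a positive density $p_T(\cdot\,;\theta)$ with respect to a $\sigma$-finite measure, twice continuously differentiable in $\theta$. With $S_T=T^{-1/2}\partial\log p_T/\partial\theta$,
\[
E_\theta|S_T|^4\leq\Lambda^2,\qquad \int\left\|\frac{\partial^2p_T}{\partial\theta\,\partial\theta'}\right\|\leq\Lambda T .
\]

\head{Assumption A2} The strong mixing coefficients of $\{y_t\}$ under $P_\theta$ satisfy $\alpha(j)\leq\Lambda j^{-3}$.

\head{Assumption A3} (i) There is a function $g$ with values in $\R^{d_g}$ and $|g|\leq1$ such that $|\{\partial E_\theta g(y_1)/\partial\theta'\}e|\geq1/\Lambda$ for every unit vector $e$. (ii) There is a pilot estimator $\tth=\tth_T\in\Theta$ with $T^2E_\theta|\tth-\theta|^4\leq\Lambda$.

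\medskip

Assumption \textbf{A1} concerns the complete data, whose density is usually explicit. The map from $x_t$ to $y_t$ may be discontinuous and arbitrarily complicated, and the density appears only in the proofs. Assumption \textbf{A3} says that some ordinary, possibly very inefficient, moment estimator is available. For instance, if $|E_\theta g-E_{\theta'}g|\geq|\theta-\theta'|/\Lambda$, then (i) holds and the minimum distance estimator satisfies (ii) with a larger constant. Wieck-Sosa and Shalizi (2026) give a general way of finding identifying moments.

We average over $\theta$ with a probability density $w$ on $\Theta$ that is bounded by $\Lambda$ and $\Lambda$-Lipschitz, such as the uniform density. The symbols $E$ and $P$ without subscript refer to $\theta\sim w$ followed by data from $P_\theta$. The letter $C$ denotes constants that depend only on $(d,d_g,\Lambda)$, and $\xi$ denotes an independent $N(0,I_d)$ vector.

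\subsection{Competitors and Budgets}

An estimator reports a pair $(\hth,\hJ)$, with the claim that its error is $N(0,(T\hJ)^{-1})$. To treat all ways of improving on this report at once, we call a \emph{test} any randomized function $D(Y_T,\hth,\hJ,\vartheta)\in[0,1]$ of the data, the report and a candidate value $\vartheta\in\R^d$. Its \emph{advantage} is
\begin{equation}\label{adv}
\Delta_T(D)=E\,D(Y_T,\hth,\hJ,\theta)-E\,D(Y_T,\hth,\hJ,\theta^*),\qquad \theta^*=\hth+(T\hJ)^{-1/2}\xi .
\end{equation}
A test with small advantage sees all the data and still cannot tell the true parameter from a draw from the reported normal law. Corollary 1 shows that a more accurate estimator always gives rise to a test with a large advantage.

The cost of a procedure is its worst-case number of operations. Arithmetic, elementary functions, matrix functions in dimension at most $d+d_g$, and draws from the uniform law, the normal law or $w$ count as one operation each. Constants stored in a procedure, such as trained weights, are free, both for I-I and for its competitors.

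\head{Assumption A4} Simulating a path of length $T$, evaluating $g$ along it and computing the pilot cost at most $B_0(T)$ in total, where $B_0(T)/T\geq1$ is nondecreasing. The budget $B(T)$ is such that $B(T)/T^{1+\gamma}$ is nondecreasing for some $\gamma>0$.

\section{Indirect Inference With a Budget Constraint}

The construction uses one integer tuning constant $\nu$, always taken larger than a threshold that depends only on $(d,d_g,\Lambda)$. Let $\kappa=1/(24\Lambda^3)$, and let $\Pi_R$ be the projection onto the centered ball of radius $R$.

\subsection{An Unconstrained I-I Estimator}

For a block length $m\geq\nu^8$, divide $\Theta$ into cubic cells of side $r=1/\lceil\nu^{14}\sqrt m\rceil$. Let $c_m(\vartheta)$ be the cell center nearest to $\vartheta\in\R^d$, with a fixed rule for ties. An \emph{auxiliary function of length $m$} is a statistic $\psi(Y_m;c)\in\R^d$, indexed by the centers $c$, with $|\psi|\leq\nu$. The moments to be matched and their binding function are
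\[
\Phi_c(Y_m)=\begin{pmatrix}\psi(Y_m;c)\\ m^{-1/2}\sum_{t=1}^m g(y_t)\end{pmatrix},\qquad b_c(\theta)=E_\theta\Phi_c .
\]
For $T\geq\nu^{60}m$, cut the sample into $k=\lfloor T/(m+\nu^4)\rfloor$ blocks of length $m$, separated by $\nu^4$ unused observations. Let $\Phi_{c,j}$ be the value of $\Phi_c$ on block $j$, computed with fresh random numbers for each block. The auxiliary criterion is
\[
Q_T(\beta)=-\frac1{2k}\sum_{j=1}^k|\Phi_{c,j}-\beta|^2,\qquad\beta\in\R^{d+d_g}.
\]
It carries no constraint, and its maximizer $\widehat\beta_c$ is the block average. The estimator is computed in four steps.

\medskip
\noindent\emph{Step 1.} Compute the pilot $\tth$, draw $u$ uniformly on $[-1,1]^d$, and set $\tilde c=c_m(\tth+ru/\nu)$.

\noindent\emph{Step 2.} Compute $\widehat\beta_{\tilde c}$ on the data. Compute it also on $H=\nu^5$ paths of length $T$ simulated at $\tth$, and let $\tilde\beta$ be the average over these paths.

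\noindent\emph{Step 3.} Simulate $\nu^{56}$ independent blocks at $\tilde c$ and at each point $\tilde c+re_j/2$, where $e_1,\dots,e_d$ are the coordinate vectors. Let column $j$ of $\widehat G$ be $2/(r\sqrt m)$ times the difference between the averages of $\Phi_{\tilde c}$ at $\tilde c+re_j/2$ and at $\tilde c$. Let $\widehat\Omega$ be the sample covariance matrix of $\Phi_{\tilde c}$ at $\tilde c$. Set $\widehat W=(\widehat\Omega+I/\nu)^{-1}$, and let $\hJ$ be $\widehat G'\widehat W\widehat G$ with its eigenvalues truncated to $[\kappa,2\Lambda]$.

\noindent\emph{Step 4.} Draw $\zeta\sim N(0,I_{d+d_g})$ and set
\begin{equation}\label{est}
\hth=\tth+\frac1{\sqrt T}\,\Pi_{\nu^4}\left[\hJ^{-1}\widehat G'\widehat W\left\{\sqrt{T/m}\,(\widehat\beta_{\tilde c}-\tilde\beta)+\nu^{-1/2}\zeta\right\}\right].
\end{equation}

Equation \eqref{est} is one Newton step for the optimally weighted I-I criterion.\footnote{The draw $u$ makes the choice of cell nearly independent of the data, even when $\theta$ lies between two cells. The draw $\zeta$ offsets the ridge term in $\widehat W$, so that the reported variance is accurate and not merely conservative.} To track the information it uses, define the \emph{gain} of a random vector $z$ at sample size $T$ as
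\[
\Gamma_T(z)=E|S_T|^2-E|S_T-z|^2\leq\Lambda .
\]
The gain of an auxiliary function, written $\Gamma_m(\psi)$, is that of $\psi(Y_m;c_m(\theta))$. The gain of a report, written $\Gamma_T(\hth,\hJ)$, is that of $z(\theta)$, where
\[
z(\vartheta)=\sqrt T\,\hJ(\hth-\vartheta)
\]
is the normalized score of the reported normal law.

\head{Proposition 1} Under Assumptions \textbf{A1}--\textbf{A3}, for any auxiliary function of length $m\geq\nu^8$ and any $T\geq\nu^{60}m$, the estimator \eqref{est} has the following properties.

\noindent(i) For every $\theta\in\Theta$ and every convex Borel set $\mathcal A\subset\R^d$,
\[
\left|P_\theta\left\{\sqrt T\,\hJ^{1/2}(\hth-\theta)\in\mathcal A\right\}-P(\xi\in\mathcal A)\right|\leq C\nu^{-1/(4d+8)} .
\]
(ii) $\Gamma_T(\hth,\hJ)\geq\Gamma_m(\psi)-C/\nu$.\hfill$\square$

\medskip

The only requirement on $\psi$ is boundedness. It may be the output of a constrained optimization, or of an algorithm that has not converged.

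\subsection{Turning a Competitor Into a Moment}

Suppose that a test $D$ has an advantage against a report at sample size $T$. Draw $\varphi$ uniformly on $(0,\pi/2)$, and define
\begin{align}
f(\vartheta)&=\frac\pi2\,\hJ^{-1/2}\xi\;D\Big(Y_T,\hth,\hJ,\;\hth+(\vartheta-\hth)\cos\varphi+(T\hJ)^{-1/2}\xi\sin\varphi\Big),\nonumber\\
\psi^+(Y_T;c)&=\Pi_\nu\{z(c)+\eta f(c)\},\qquad \eta=\operatorname{sign}\{\Delta_T(D)\}\,\frac{\kappa\varepsilon}{6d}.\label{update}
\end{align}
This is an auxiliary function of length $T$. Evaluating it takes one run of the estimator and one run of the test.

\head{Proposition 2} Under Assumption \textbf{A1}, let $\varepsilon\in(0,1)$ and $T\geq\nu^8$. Let the report satisfy $\kappa I\leq\hJ\leq2\Lambda I$ and $\Gamma_T(\hth,\hJ)\geq-1$. If $|\Delta_T(D)|\geq\varepsilon/2$, then
\[
\Gamma_T(\psi^+)\geq\Gamma_T(\hth,\hJ)+\frac{\kappa\varepsilon^2}{12d}-\frac C\nu .\tag*{$\square$}
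\]

\subsection{Optimality Within the Budget}

Let $\mathcal D_T$, $T\geq1$, be any families of tests, and let $K\geq\nu^{60}$. We alternate between the two propositions. Start with $m_0=\nu^8$ and $\psi_0=0$. Given $\psi_i$, of length $m_i$, let $m_{i+1}$ be the first $T\geq Km_i$ at which some $D\in\mathcal D_T$ has $|\Delta_T(D)|>\varepsilon$ against the estimator based on $\psi_i$. If there is no such $T$, stop and set $m_{i+1}=\infty$. Otherwise let $\psi_{i+1}$ be the function \eqref{update}. The final estimator uses $\psi_i$ when $Km_i\leq T<Km_{i+1}$.

\head{Theorem 1} Under Assumptions \textbf{A1}--\textbf{A3}, let $\varepsilon\in(0,1)$. There are constants $\nu$ and $L\leq C\varepsilon^{-C}$, depending only on $(\varepsilon,d,d_g,\Lambda)$, such that for every $K\geq L$ and all families $\mathcal D_T$ the construction stops after
\[
N\leq576\,d\,\Lambda^4\,\varepsilon^{-2}
\]
updates. For $T\geq KL$, the resulting I-I estimator has the following properties.

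\noindent(i) For every $\theta\in\Theta$ and every convex Borel set $\mathcal A$,
\[
\left|P_\theta\left\{\sqrt T\,\hJ^{1/2}(\hth-\theta)\in\mathcal A\right\}-P(\xi\in\mathcal A)\right|\leq\varepsilon .
\]
(ii) If $T\notin\bigcup_{i=1}^N[m_i,Km_i)$, then $|\Delta_T(D)|\leq\varepsilon$ for every $D\in\mathcal D_T$.

\noindent(iii) Suppose also that Assumption \textbf{A4} holds, that each test in $\mathcal D_T$ costs at most $B(T)$, that $B(T)\geq2LB_0(T)$ for all $T\geq K$, and that $K^\gamma\geq2L$. Then the estimator costs at most
\[
L\{B_0(T)+K^{-\gamma}B(T)\}\leq B(T).\tag*{$\square$}
\]

Part (i) has no exceptional sample sizes. Being uniform in $\theta$, it covers sequences of true values that drift to the boundary. Part (iii) places the estimator inside the class of procedures that it is compared with. By widening the windows, one can make its cost, beyond that of simulation, any desired fraction of the budget.

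The bounds are also uniform over models. Consider a sequence of models of growing size $\lambda$ with common $(d,d_g,\Lambda)$, and sample sizes between $\lambda$ and $\lambda^2$, say. On the logarithmic scale, the fraction of these sample sizes that are exceptional is $O(1/\log\lambda)$ for fixed $\varepsilon$ and $K$. This is so even if maximum likelihood is out of reach at all of them.

We call $\ell:\R^d\to[0,1]$ bowl-shaped if its sublevel sets are convex and symmetric about zero.

\head{Corollary 1} In Theorem 1, let $\mathcal D_T$ consist of all tests of cost at most $B(T)$, and let $T\geq KL$ lie outside the windows.

\noindent(i) Let $\ell$ be bowl-shaped, let $\chi:\R^d\to[0,1]$ be $\varepsilon\sqrt T$-Lipschitz, and let $\check\theta$ be any estimator that can be computed, together with one value of the weighted loss below, within the budget. Then
\[
E\left[\chi(\theta)\,\ell\{\sqrt T(\hth-\theta)\}\right]\leq E\left[\chi(\theta)\,\ell\{\sqrt T(\check\theta-\theta)\}\right]+C\varepsilon .
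\]
(ii) Let $\mathcal W$ be the Wald ellipsoid of nominal coverage $1-a$ built from $(\hth,\hJ)$. Let $\mathcal F$ be any event that can be decided from the data, together with membership in $\mathcal W$, within the budget. Then
\[
|P(\theta\in\mathcal W,\ \mathcal F)-(1-a)P(\mathcal F)|\leq\varepsilon .
\]
(iii) If $\mathcal D_T$ consists instead of all tests, whatever their cost, then the expected total variation distance between the exact posterior under $w$ and $N(\hth,(T\hJ)^{-1})$ is at most $\varepsilon$. For all sufficiently large $T$, this is achieved with one fixed auxiliary function of fixed length.\hfill$\square$

\medskip

In part (i), one estimator serves for all losses, all weights and all competitors. Because $\chi$ is free, a competitor cannot win even on a subregion of $\Theta$, provided that the region has appreciable mass and is wide relative to $T^{-1/2}$. Part (iii) shows that full efficiency returns when the budget is removed.

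Theorem 1 asserts that suitable moments exist. The next result finds them, using the simulator and the tests only as black boxes.

\head{Theorem 2} Suppose that the families $\mathcal D_T$ are finite and nonempty, and let $\delta\in(0,1)$. In the construction, estimate each advantage from
\[
\lceil32\,\varepsilon^{-2}\log(4T^2|\mathcal D_T|/\delta)\rceil
\]
fresh simulated replications of \eqref{adv}. Update when an estimate exceeds $3\varepsilon/4$ in absolute value, using its sign in \eqref{update}. Then parts (i) and (iii) of Theorem 1 always hold. Part (ii) and the bound on $N$ hold, for all $T$ simultaneously, with probability at least $1-\delta$.\hfill$\square$

\medskip

This search does not use the observed data, and its cost is additional to that in Theorem 1(iii). Under the conditions of that part, running it up to sample size $T$ takes time polynomial in $T$, $B(T)$, $\max_{s\leq T}|\mathcal D_s|$, $1/\varepsilon$ and $\log(1/\delta)$. One may take $\mathcal D_T$ to be the first $T$ programs in an enumeration, each stopped when the budget runs out and with its output forced into $[0,1]$. This gives one explicit I-I algorithm that, outside the windows, eventually competes with every program within the budget.

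\subsection{The Exceptional Sample Sizes Are Necessary}

The windows are not an artifact of our estimator. In the following models, every Gaussian report fails in that many windows.

\head{Theorem 3} There are absolute constants $\Lambda$ and $c_0>0$ with the following property. For every sufficiently small $\varepsilon$ and every $K$, there is a one-dependent model with $d=d_g=1$ that satisfies Assumptions \textbf{A1}--\textbf{A3}, and there are sample sizes $n_1,\dots,n_N$ with
\[
N\geq c_0\,\varepsilon^{-2},\qquad n_{i+1}\geq Kn_i,
\]
such that, for uniform $w$ and each $T=n_i$, every report $(\hth,\hJ)$ admits a test with advantage greater than $\varepsilon$.\hfill$\square$

\medskip

A window $[m,Km)$ contains at most one $n_i$. Hence the number of windows in Theorem 1, which holds for arbitrary families of tests, has the best possible order in $\varepsilon$.

\section{Illustrative Examples}

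\subsection{Stochastic Volatility}

The leading example of CFS and FR has returns
\[
r_t=\sqrt{h_t}\,e_t,\qquad\ln h_t=\alpha+\delta\ln h_{t-1}+\sigma_vv_t,
\]
with independent standard normal shocks. Let $(\alpha,\delta,\sigma_v)$ range over a compact box in $\R\times(-1,1)\times(0,\infty)$, rescaled to $\Theta$. Take $y_t=(r_t,r_{t-1})$, and let $x_t$ collect $(\ln h,e)$ at dates $t$ and $t-1$.

The complete-data likelihood is that of a Gaussian autoregression. Its score is a martingale whose increments have bounded fourth moments, and the Hessian of its logarithm has expected norm $O(T)$. This gives \textbf{A1}, and geometric mixing gives \textbf{A2}. For \textbf{A3}, let $\mu$ and $s^2$ be the mean and variance of $\ln h_t$, and let $\rho(\tau)=E\exp(i\tau\ln e_t^2)$. Then
\[
E_\theta e^{i\tau\ln r_t^2}=\rho(\tau)e^{i\tau\mu-\tau^2s^2/2},\qquad E_\theta e^{i\tau\ln(r_t^2/r_{t-1}^2)}=|\rho(\tau)|^2e^{-\tau^2s^2(1-\delta)} .
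\]
Fix $\tau>0$ so small that $\rho(\tau)\neq0$ and $\tau|\mu|<\pi/2$ on the box. Then $\theta$ is a Lipschitz function of these two bounded moments, which supplies both $g$ and the pilot.

The competitors in Corollary 1 include all affordable uses of a GARCH auxiliary model: constrained estimates, multipliers, the Newton step of FR, and any nonlinear function of these. In part (ii) of the corollary, $\mathcal F$ may be the event that a given set of GARCH constraints binds. Thus FR's conclusion that the constraints add no information extends, for our estimator, to every affordable auxiliary model at once.

\subsection{A Model Where the Budget Binds}

Let $e_t$ be independent $N(M\theta,I)$ shocks for a fixed matrix $M$. Let $v_t$ be independent and identically distributed variables of any dimension, independent of the shocks, whose law is free of $\theta$. Suppose that
\[
y_t=F(e_t,v_t,\dots,e_{t-j},v_{t-j}).
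\]
Assumptions \textbf{A1} and \textbf{A2} hold with a constant that depends only on $M$ and $j$, whatever the function $F$. For instance, $F$ may solve for the equilibrium of a large discrete game.

This class contains models where the Cram\'er--Rao bound is the wrong benchmark. Assume that there is a pseudorandom generator from $\lambda$ to $2\lambda$ bits that is secure against polynomial-size circuits. Let $e_{1t}$ and $e_{2t}$ be $N(\theta,1)$. We observe $e_{1t}$ and a string that is pseudorandom if $e_{2t}\leq0$ and uniformly random otherwise. Assumption \textbf{A3} holds through $e_{1t}$, uniformly in $\lambda$. Exhaustive search recovers the sign of $e_{2t}$ with error probability at most $2^{-\lambda}$, so the Fisher information exceeds one by a fixed amount. But for $T$ polynomial in $\lambda$, replacing the strings by pure noise one at a time shows that no polynomial-size circuit can use them. Only the information in $e_{1t}$, which equals one, is accessible. Theorem 1 applies whether or not such a gap is present.

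\section{Conclusion}

Matching block averages may look like a narrow way to use a simulator. For the models considered here, it is as good as anything else that can be done in the same running time, except at a number of scales of the sample size that we have determined up to a constant factor. An unconstrained auxiliary model with $d$ additional parameters suffices, and Gaussian inference remains valid on the whole parameter space. When a more elaborate method beats I-I, that method, run on blocks, supplies the moments with which I-I catches up.

\appendix
\section{Proofs of Main Results}

We write $\|\cdot\|_p$ for the $L^p$ norm and begin with three standard facts.

First, Assumption \textbf{A1}, the fundamental theorem of calculus and Fubini's theorem show that, for a bounded real statistic $f$ of $Y_T$,
\begin{equation}\label{deriv}
\partial E_\theta f/\partial\theta=\sqrt T\,E_\theta[fS_T],\quad\text{and this gradient is $(\Lambda T\sup|f|)$-Lipschitz in }\theta .
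\end{equation}
Also $E_\theta S_T=0$ and $E_\theta|S_T|^2\leq\Lambda$.

Second, real functions $X,X'$ of observations at least $j$ periods apart satisfy
\begin{equation}\label{cov}
|\Cov(X,X')|\leq4\alpha(j)\|X\|_\infty\|X'\|_\infty,\qquad|\Cov(X,X')|\leq8\alpha(j)^{1/2}\|X\|_4\|X'\|_4
\end{equation}
(Hall and Heyde, 1980, Theorem A.5 and Corollary A.2). By conditioning on the observations, these bounds extend to functions that use independent random numbers.

Third, if $X_1,\dots,X_n$ are centered, bounded by one, and mixing at the rate in \textbf{A2}, then
\begin{equation}\label{four}
E\Big(\sum_{t\leq n}X_t\Big)^4\leq Cn^2 .
\end{equation}
Indeed, take four ordered indices with successive gaps $j_1,j_2,j_3$ and largest gap $j$, and put $\alpha(0)=1$. By \eqref{cov}, the expectation of the product is at most $4\alpha(j)+16\alpha(j_1)\alpha(j_3)$ in absolute value. Summing gives at most $Cn\sum_{j\leq n}(j+1)^2\alpha(j)+Cn^2\{\sum_j\alpha(j)\}^2\leq Cn^2$.

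For an auxiliary function of length $m$ and a center $c$, define the following functions of $\theta$:
\[
G=m^{-1/2}\,\partial b_c/\partial\theta',\qquad\Omega=\Var_\theta\Phi_c,\qquad A=(\Omega+I/\nu)^{-1}G,\qquad J=G'A .
\]

\head{Lemma 1} Under Assumptions \textbf{A1}--\textbf{A3}, the following hold for all $c$ and $\theta$.

\noindent(a) The sum $\Sigma$ of $\Phi_{c,j}-b_c(\theta)$ over $n$ consecutive blocks satisfies $\|\Sigma\|_4\leq C\nu\sqrt n$ and $\|n^{-1}\Var_\theta\Sigma-\Omega\|\leq C\nu^{-4}$.

\noindent(b) $\|G\|\leq C\nu$. The maps $G$ and $\Omega$ are Lipschitz in $\theta$, with constants $C\nu\sqrt m$ and $C\nu^2\sqrt m$.

\noindent(c) $2\kappa I\leq J\leq\Lambda I$, $\ \|A\|^2\leq\Lambda\nu$, and $\tr J\geq E_\theta[2\psi'S_m-|\psi|^2]-d/\nu$.\hfill$\square$

\begin{proof}[Proof of Lemma 1]
(a) Apply \eqref{four} to the centered $\psi$-coordinates divided by $2\nu$, indexed by blocks, and to the centered $g$-coordinates divided by $2$, indexed by the $nm$ retained dates. This gives the first bound. Blocks whose indices differ by $i$ are at least $i\nu^4$ periods apart. By \eqref{cov} and the first bound with $n=1$, their covariance has norm at most $C\nu^2(i\nu^4)^{-3/2}$. Summing over $i$ gives the second bound.

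(b) By \eqref{deriv}, $G=E_\theta[(\Phi_c-b_c)S_m']$, so $\|G\|\leq C\nu$. The Lipschitz bound on $G$ follows from \eqref{deriv}, applied to $\psi$ at sample size $m$ and to $g$ at sample size one. The derivative of $\Omega$ in a unit direction $e$ is $\sqrt m\,E_\theta[(\Phi_c-b_c)(\Phi_c-b_c)'\,e'S_m]$, which has norm at most $C\nu^2\sqrt m$ by (a).

(c) For a unit vector $e$,
\[
e'Je=\max_a\left\{2\Cov_\theta(a'\Phi_c,e'S_m)-\Var_\theta(a'\Phi_c)-|a|^2/\nu\right\}.
\]
This is at most $E_\theta(e'S_m)^2\leq\Lambda$. By \eqref{cov}, the $g$-block of $\Omega$ has norm at most $1+8\sum_{j\geq1}\alpha(j)\leq11\Lambda$. Restricting $a$ to the $g$-coordinates and using \textbf{A3}(i) gives $e'Je\geq\Lambda^{-2}/(12\Lambda)=2\kappa$. Next, $A'A/\nu\leq A'(\Omega+I/\nu)A=J$. Finally, take $e=e_j$, let $a$ select the $j$-th coordinate of $\psi$, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition 1]
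Fix $\theta\in\Theta$ and work under $P_\theta$. Let $h=\sqrt T(\tth-\theta)$, so that $\|h\|_4\leq C$. Let $c^\circ=c_m(\theta+ru/\nu)$, which is independent of the data. Throughout, $G,\Omega,A,J$ are evaluated at $(c^\circ,\theta)$. We regard $\widehat\beta_c$ and the simulations of Step 3 as generated for every center $c$, with random numbers independent of those in Step 1, although only those at $\tilde c$ are used. Define
\[
V=\sqrt{T/m}\,\{\widehat\beta_{c^\circ}-b_{c^\circ}(\theta)\}+\nu^{-1/2}\zeta,\qquad z^\circ=A'V .
\]
Since $1\leq T/(mk)\leq1+C\nu^{-4}$, Lemma 1 gives
\begin{equation}\label{ideal}
\|V\|_4\leq C\nu,\qquad\|z^\circ\|_4\leq C\nu^{3/2},\qquad E_\theta(z^\circ|u)=0,\qquad\|\Var_\theta(z^\circ|u)-J\|\leq C/\nu .
\end{equation}
We first show that
\begin{equation}\label{linear}
\|z(\theta)-z^\circ\|_2\leq C/\nu .
\end{equation}

\emph{A likely event.} The centers $\tilde c$ and $c^\circ$ differ only if, in some coordinate $j$, a multiple of $r$ lies between $\theta_j+ru_j/\nu$ and $\tth_j+ru_j/\nu$. Given $\tth$, this has probability at most $C\nu|\tth-\theta|/r$. As $\nu^{-14}/2\leq r\sqrt m\leq\nu^{-14}$,
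\[
P_\theta(\tilde c\neq c^\circ)\leq C\nu^{15}\sqrt{m/T}\leq C\nu^{-15}.
\]
All points simulated in Step 3 for the center $c^\circ$ lie within $Cr$ of $\theta$. By Lemma 1, the biases of $\widehat G$ and $\widehat\Omega$ for that center are at most $C\nu^{-13}$ and $C\nu^{-12}$. Their standard deviations are at most $C\nu\cdot\nu^{-28}\cdot\nu^{14}$ and $C\nu^2\cdot\nu^{-28}$. By Chebyshev's inequality, the event
\[
\mathcal E=\{\tilde c=c^\circ,\ \|\widehat G-G\|\leq\nu^{-5},\ \|\widehat\Omega-\Omega\|\leq\nu^{-5}\}
\]
therefore satisfies $P_\theta(\mathcal E^c)\leq C\nu^{-14}$.

\emph{Linearization on $\mathcal E$.} Put $\widehat A=\widehat W\widehat G$. We have $\widehat A-A=\widehat W(\widehat G-G)+\widehat W(\Omega-\widehat\Omega)A$ and $\|\widehat W\|\leq\nu$. Hence, on $\mathcal E$,
\begin{equation}\label{Jhat}
\|\widehat A-A\|\leq C\nu^{-7/2},\qquad\|\widehat G'\widehat A-J\|\leq C\nu^{-5/2}.
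\end{equation}
By Lemma 1(c), the truncation of eigenvalues is then inactive, so $\hJ=\widehat A'\widehat G$.

Let $\tilde V=\sqrt{T/m}\,\{\tilde\beta-b_{\tilde c}(\tth)\}$. Given $(\tth,\tilde c)$, it is an average of $H$ independent centered vectors, so $\|\tilde V\|_4\leq C\nu H^{-1/2}=C\nu^{-3/2}$. On $\mathcal E$, both $\tth$ and $\theta$ lie within $Cr$ of $c^\circ$, and Lemma 1(b) gives
\[
\sqrt{T/m}\,\{b_{c^\circ}(\tth)-b_{c^\circ}(\theta)\}=Gh+R,\qquad|R|\leq C\nu^{-13}|h| .
\]
The argument of $\Pi_{\nu^4}$ in \eqref{est} is thus $s=\hJ^{-1}\widehat A'(V-\tilde V-Gh-R)$, and
\[
\hJ(h+s)-z^\circ=(\widehat A-A)'V-\widehat A'\tilde V+\widehat A'(\widehat G-G)h-\widehat A'R .
\]
Since $\|\widehat A\|\leq C\nu^{1/2}$ on $\mathcal E$, the right side, restricted to $\mathcal E$, has $L^4$ norm at most $C/\nu$. In particular $\|s1_{\mathcal E}\|_4\leq C\nu^{3/2}$. Now $z(\theta)=\hJ(h+\Pi_{\nu^4}s)$ and $|s-\Pi_{\nu^4}s|\leq|s|^2/\nu^4$. Therefore $\|\{z(\theta)-z^\circ\}1_{\mathcal E}\|_2\leq C/\nu$.

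Everywhere, $|z(\theta)|\leq2\Lambda(|h|+\nu^4)$. So
\[
\|\{z(\theta)-z^\circ\}1_{\mathcal E^c}\|_2\leq C\nu^4P_\theta(\mathcal E^c)^{1/2}+C\nu^{3/2}P_\theta(\mathcal E^c)^{1/4}\leq C\nu^{-2}.
\]
This proves \eqref{linear}.

\emph{Part (i).} Let $X=\hJ^{-1/2}z(\theta)=\sqrt T\,\hJ^{1/2}(\hth-\theta)$ and $X^\circ=J^{-1/2}z^\circ$. The inverse square root is Lipschitz on symmetric matrices with spectrum in $[\kappa,2\Lambda]$. So \eqref{ideal}--\eqref{Jhat} and the bound on $P_\theta(\mathcal E^c)$ give $E_\theta|X-X^\circ|\leq C/\nu$.

Condition on $u$, and divide the blocks into $p=\nu^{11}$ consecutive groups of at most $2k/p$ blocks each. Then $X^\circ=X_0+\sum_{i=1}^pX_i$, where $X_0$ is the independent Gaussian term coming from $\zeta$ and $X_i$ comes from group $i$. By Lemma 1,
\[
\sum_{i=1}^pE_\theta|X_i|^3\leq Cp\,(\nu^{3/2}p^{-1/2})^3=C/\nu,\qquad\Big\|\sum_{i=0}^p\Var_\theta X_i-I\Big\|\leq C/\nu .
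\]
By repeated use of \eqref{cov}, the characteristic function of $X^\circ$ differs from the product of those of the $X_i$ by at most $16p\,\alpha(\nu^4)\leq C/\nu$. By Taylor's formula, each factor differs at $\tau$ from its Gaussian counterpart by at most $C|\tau|^3E_\theta|X_i|^3$. Averaging over $u$, we obtain
\[
|E_\theta e^{i\tau'X}-e^{-|\tau|^2/2}|\leq C(1+|\tau|^3)/\nu\qquad\text{for all }\tau\in\R^d .
\]

Let $\sigma=\nu^{-1/(2d+4)}$. By Fourier inversion, the densities of $X+\sigma\xi$ and $N(0,(1+\sigma^2)I)$ differ by at most $C\sigma^{-d-3}/\nu$. Integrate this over the ball of radius $1/\sigma$, outside which the normal law has mass at most $C\sigma^2$. It follows that $X+\sigma\xi$ is within $C\sigma$ of $N(0,I)$ in total variation. Moreover $P(\sigma|\xi|>\sqrt\sigma)\leq d\sigma$. The $\sqrt\sigma$-neighborhood of the boundary of any convex set has standard normal measure at most $C\sqrt\sigma$ (Bhattacharya and Ranga Rao, 1976, Section 3). Comparing $\mathcal A$ with its inner and outer parallel sets gives an error of at most $C\sqrt\sigma$, as claimed.

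\emph{Part (ii).} By stationarity, $E_\theta\widehat\beta_c=b_c(\theta)$ for every $c$ and $\theta$. Hence \eqref{deriv} gives $E_\theta[VS_T'|u]=G$, and so $E_\theta[z^{\circ\prime}S_T|u]=\tr J$. With \eqref{ideal} and \eqref{linear},
\[
E_\theta[2z(\theta)'S_T-|z(\theta)|^2]\geq E_\theta\tr J-C/\nu .
\]
Now integrate against $w$. We have $c^\circ=c_m(\theta)$ unless $\theta$ is within $r/\nu$ of a face of its cell, which has probability at most $2d\Lambda/\nu$. Since $0\leq\tr J\leq d\Lambda$, replacing $c^\circ$ by $c_m(\theta)$ costs at most $C/\nu$. Lemma 1(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition 2]
Write $S=S_T$ and $z=z(\theta)$. The condition on the gain gives $E|S-z|^2\leq\Lambda+1$. We first show that the advantage is a correlation with the residual $S-z$.

Given $(Y_T,\hth,\hJ)$, let $F(x)\in[0,1]$ be the mean of $D$, over its own random numbers, at the candidate $\hth+(T\hJ)^{-1/2}x$. Let $x(\vartheta)=(T\hJ)^{1/2}(\vartheta-\hth)$. For $0<\varphi\leq\pi/2$, define, with expectations over $\xi$ only,
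\[
F_\varphi(x)=E_\xi F(x\cos\varphi+\xi\sin\varphi),\qquad a_\varphi(x)=E_\xi[\xi F(x\cos\varphi+\xi\sin\varphi)] .
\]
Differentiating the Gaussian kernel gives $\nabla F_\varphi=a_\varphi\cot\varphi$ and, for $\varphi<\pi/2$,
\begin{equation}\label{OU}
\partial F_\varphi(x)/\partial\varphi=\operatorname{div}a_\varphi(x)-x'a_\varphi(x).
\end{equation}
This is the Ornstein--Uhlenbeck equation at time $-\log\cos\varphi$. Shifting $\xi$ by $x\cot\varphi$ in the integral that defines $a_\varphi$ also gives
\begin{equation}\label{holder}
|a_\varphi|\leq\sqrt d,\qquad|a_\varphi(x)-a_\varphi(\bar x)|\leq C\min\{1,|x-\bar x|\cot\varphi\}\leq C(|x-\bar x|\cot\varphi)^{1/2}.
\end{equation}
As $\varphi\to0$, $F_\varphi\to F$ at every Lebesgue point of $F$. Since $\theta$ has a density given $(Y_T,\hth,\hJ)$, it follows that $EF_\varphi(x(\theta))\to EF(x(\theta))$. Also $F_{\pi/2}=E_\xi F(\xi)$. Thus $\Delta_T(D)$ is the limit of $E[F_\varphi(x(\theta))-F_{\pi/2}(x(\theta))]$ as $\varphi\to0$.

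Put $v_\varphi(\vartheta)=\hJ^{-1/2}a_\varphi(x(\vartheta))$. Then $|v_\varphi|\leq C$, and $v_\varphi$ has bounded derivatives for each $\varphi$. Integrate by parts in $\theta$ against $w(\theta)p_T(\cdot\,;\theta)$, holding the data and the report fixed. The terms from $\nabla w$ and from the boundary of $\Theta$ total at most $(1+2d)\Lambda\sup|v_\varphi|$. Hence
\[
E\operatorname{div}a_\varphi(x(\theta))=T^{-1/2}E\operatorname{div}v_\varphi(\theta)=-E[v_\varphi(\theta)'S]+O(T^{-1/2}),
\]
uniformly in $\varphi$. Furthermore $x(\theta)'a_\varphi(x(\theta))=-v_\varphi(\theta)'z$. Integrating \eqref{OU} over $\varphi$ gives
\[
\Delta_T(D)=\int_0^{\pi/2}E[v_\varphi(\theta)'(S-z)]\,d\varphi+O(T^{-1/2}).
\]
The mean of $f(\vartheta)$ over its own random numbers is $\int_0^{\pi/2}v_\varphi(\vartheta)\,d\varphi$. Let $c=c_T(\theta)$, so that $|x(c)-x(\theta)|\leq C\nu^{-14}$. Since $(\cot\varphi)^{1/2}$ is integrable, \eqref{holder} yields
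\[
|E[f(c)'(S-z)]-\Delta_T(D)|\leq C(T^{-1/2}+\nu^{-7})\leq C/\nu .
\]
Also $E|f(c)|^2\leq\pi^2d/(4\kappa)\leq3d/\kappa$. Consequently,
\[
E|S-z-\eta f(c)|^2\leq E|S-z|^2-|\eta|\varepsilon+\frac{3d\eta^2}{\kappa}+\frac C\nu=E|S-z|^2-\frac{\kappa\varepsilon^2}{12d}+\frac C\nu .
\]
As $|z(c)-z|\leq C\nu^{-14}$, the same bound holds with $z(c)$ on the left.

It remains to project. For $\Pi=\Pi_\nu$ and any vector $v$, the projection property gives $(\Pi S-\Pi v)'(\Pi v-v)\geq0$. Therefore
\[
|S-v|^2\geq|S-\Pi v|^2+|\Pi v-v|^2+2(S-\Pi S)'(\Pi v-v)\geq|S-\Pi v|^2-|S-\Pi S|^2 .
\]
Take $v=z(c)+\eta f(c)$, and use $E|S-\Pi S|^2\leq E|S|^4/\nu^2\leq\Lambda^2/\nu^2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $\nu=\lceil C_1\varepsilon^{-(4d+8)}\rceil$ and $L=C_1\nu^{60}$, where $C_1$ is a sufficiently large constant depending on $(d,d_g,\Lambda)$. Every $T\geq KL$ is at least $Km_0$, and the estimator at $T$ uses a block length of at most $T/K$. So part (i) follows from Proposition 1(i).

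Let $\Gamma^{(i)}=\Gamma_{m_i}(\psi_i)$, so that $\Gamma^{(0)}=0$. If $\Gamma^{(i)}\geq0$ and $m_{i+1}<\infty$, Proposition 1(ii) shows that the estimator based on $\psi_i$ has gain at least $\Gamma^{(i)}-C/\nu\geq-1$ at sample size $m_{i+1}$. Proposition 2 then gives
\[
\Gamma^{(i+1)}\geq\Gamma^{(i)}+\frac{\kappa\varepsilon^2}{12d}-\frac C\nu\geq\Gamma^{(i)}+\frac{\kappa\varepsilon^2}{24d}.
\]
Gains never exceed $\Lambda$, so $N\leq24d\Lambda/(\kappa\varepsilon^2)=576d\Lambda^4\varepsilon^{-2}$. A sample size $T\geq KL$ outside the windows belongs to some interval $[Km_i,m_{i+1})$. Part (ii) then holds by the definition of $m_{i+1}$.

For part (iii), let $\tau_i(T)$ be the cost of the estimator based on $\psi_i$, for $T\geq Km_i$, and put $\tau_{-1}=0$. The estimator computes one pilot, simulates $H$ paths, and evaluates $\Phi_{\tilde c}$ on
\[
(H+1)k+(d+1)\nu^{56}\leq C\nu^5T/m_i
\]
blocks. Each block, including its simulation, costs at most $CB_0(m_i)+\tau_{i-1}(m_i)+B(m_i)$. Suppose inductively that $\tau_{i-1}(m_i)\leq B(m_i)$. By \textbf{A4},
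\[
(T/m_i)B_0(m_i)\leq B_0(T),\qquad(T/m_i)B(m_i)\leq K^{-\gamma}B(T).
\]
Therefore $\tau_i(T)\leq L\{B_0(T)+K^{-\gamma}B(T)\}\leq B(T)$ for all $T\geq Km_i$. This includes $T=m_{i+1}$, which closes the induction.
\end{proof}

\begin{proof}[Proof of Corollary 1]
(i) Apply Theorem 1(ii) to the two tests $\chi(\vartheta)\ell\{\sqrt T(\check\theta-\vartheta)\}$ and $\chi(\vartheta)\ell\{\sqrt T(\hth-\vartheta)\}$. This replaces $\theta$ by $\theta^*$ on both sides, with total error at most $2\varepsilon$. Since $E|\chi(\theta^*)-\chi(\hth)|\leq C\varepsilon$, we may then replace $\chi(\theta^*)$ by $\chi(\hth)$. Anderson's (1955) inequality states that $E\ell(Z+v)\geq E\ell(Z)$ for centered Gaussian $Z$, bowl-shaped $\ell$ and fixed $v$. Apply it conditionally on $(Y_T,\hth,\hJ,\check\theta)$, with $Z=\sqrt T(\hth-\theta^*)$ and $v=\sqrt T(\check\theta-\hth)$.

(ii) Use the test $1_{\mathcal F}1\{\vartheta\in\mathcal W\}$. Given the data and the report, $\theta^*$ lies in $\mathcal W$ with probability exactly $1-a$.

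(iii) The supremum of $|\Delta_T(D)|$ over all tests is the expected total variation distance between the conditional laws of $\theta$ and $\theta^*$ given $(Y_T,\hth,\hJ)$. The first of these is the posterior given $Y_T$. For $T\geq Km_N$ the auxiliary function is $\psi_N$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Each replication gives a difference in $[-1,1]$. By Hoeffding's inequality, conditionally on the earlier stages of the search, an average of $n$ replications errs by more than $\varepsilon/4$ with probability at most $2e^{-n\varepsilon^2/32}\leq\delta/(2T^2|\mathcal D_T|)$. Summing over $D$ and $T$, all errors are at most $\varepsilon/4$ with probability at least $1-\delta$.

On that event, each update uses a test with $|\Delta_T(D)|\geq\varepsilon/2$ and the correct sign, which is all that Proposition 2 requires. When there is no update, all advantages are at most $\varepsilon$ in absolute value. So the proof of Theorem 1 applies unchanged. Its parts (i) and (iii) do not depend on how the tests were selected.
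\end{proof}

\begin{proof}[Proof of Theorem 3]
All constants in this proof are absolute. Fix $N\geq1$, and let $\eta=N^{-1/2}$ and $n_i=Q^i$, where $Q\geq\max(4,K)$ is a large integer. Put
\[
a_i(\theta)=\eta\,n_i^{-1/2}\sin(\sqrt{n_i}\,\theta),\qquad i=1,\dots,N .
\]
Take mutually independent uniform signs $s_{it}$, Bernoulli$(1/n_i)$ variables $R_{it}$, and standard normal variables $e_{it}$. The observation $y_t$ consists of $W_{0t}=\theta+e_{0t}$ and, for each $i\geq1$,
\[
s_{it}s_{i,t-1},\qquad R_{it}s_{it},\qquad W_{it}=a_i(\theta)s_{it}+e_{it}.
\]
The signs of component $i$ are thus known up to a global flip. They are known exactly if $R_{it}=1$ for some $t\leq T$, in which case we call the component \emph{revealed}.

\emph{The assumptions.} The process is stationary and one-dependent, which gives \textbf{A2}. For \textbf{A3}, use $g=1\{W_{0t}>0\}$ and the sample mean of $W_{0t}$, projected onto $[0,1]$.

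We check \textbf{A1} with $x_t=y_t$, taking as dominating measure the law in which all the $W$'s are pure noise. The density is a product $\prod_{i=0}^Nq_i$. With $a=a_i(\theta)$ and $V_i=\sum_ts_{it}W_{it}$, the factor for $i\geq1$ is
\[
q_i=e^{aV_i-Ta^2/2}\ \text{ if revealed},\qquad q_i=\cosh(aV_i)e^{-Ta^2/2}\ \text{ otherwise}.
\]
The normalized score $S_T$ is the conditional expectation of its counterpart with observed signs. The latter is centered normal with variance at most $1+N\eta^2=2$, so $E_\theta S_T^4\leq12$. The same use of Jensen's inequality gives $\int|\partial_aq_i|\leq\sqrt T$ and $\int|\partial_a^2q_i|\leq2T$.

For $T\leq n_i$ we need a better first bound. The component is revealed with probability at most $T/n_i$, independently of $V_i$. Otherwise its score in $a$ is $V_i\tanh(aV_i)-Ta$. As $E_\theta V_i^2=T+T^2a^2\leq2T$,
\[
\int|\partial_aq_i|\leq T^{3/2}/n_i+|a|(E_\theta V_i^2+T)\leq T^{3/2}/n_i+3\eta T/\sqrt{n_i}.
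\]
Since $|a_i'|\leq\eta$ and $|a_i''|\leq\eta\sqrt{n_i}$, we obtain for all $T$
\[
\int|\partial_\theta^2q_i|\leq\eta T\min(T/n_i,n_i/T)^{1/2}+5\eta^2T .
\]
The sum over $i$ is $O(T)$, because the $n_i$ grow geometrically and $N\eta^2=1$. The factor $q_0$ contributes at most $2T$. If $\sigma_i=\partial_\theta\log q_i$ are the independent, centered component scores, the cross terms contribute $E_\theta|(\sum\sigma_i)^2-\sum\sigma_i^2|\leq2\sum E_\theta\sigma_i^2\leq4T$. So \textbf{A1} holds with an absolute constant.

\emph{The likelihood at $T=n_i$.} Let $\theta$ be uniform, and let $Q\to\infty$ with $N$ fixed. Put $Z_j=T^{-1/2}\sum_ts_{jt}e_{jt}$, with $s_{0t}=1$. These are independent standard normal variables, independent of $\theta$ and of the $R_{jt}$. Consider the log likelihood ratio $\mathcal L(h)$ of $\theta+h/\sqrt T$ against $\theta$, for $h\in[0,4\pi]$.

A revealed component $j$ contributes $u_jZ_j-u_j^2/2$, where $u_j=\sqrt T\{a_j(\theta+h/\sqrt T)-a_j(\theta)\}$. With probability tending to one, all components $j<i$ are revealed, and for them $u_j=ha_j'(\theta)+o(1)$. With probability tending to one, no component $j>i$ is revealed, and each then contributes $O\{(V_j^2+T)/n_j\}=o_P(1)$. Thus, uniformly on $[0,4\pi]$,
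\begin{equation}\label{ripple}
\mathcal L(h)=hZ-\tfrac12Jh^2+\eta Z_i\,\omega(h)-\tfrac12\eta^2\omega(h)^2+o_P(1),
\end{equation}
where $\omega(h)=\sin(\varphi+h)-\sin\varphi$ with $\varphi=\sqrt T\theta$, and
\[
Z=Z_0+\sum_{1\leq j<i}a_j'(\theta)Z_j,\qquad J=1+\sum_{1\leq j<i}a_j'(\theta)^2\in[1,2].
\]

Let $f(h)$ be $T^{-1/2}$ times the posterior density at $\theta+h/\sqrt T$. For any $M>0$ and $c_1>0$, splitting according to whether $|\tth-\theta|\leq M/\sqrt T$ gives
\[
P\{f(0)<c_1\}\leq M^{-2}+2Mc_1 .
\]
The event that component $i$ is revealed, $2\leq Z_i\leq3$ and $|Z|\leq2$ has probability at least some $c_2>0$. Choose $M$ and $c_1$ so that the last display is below $c_2/3$. For large $Q$, with probability at least $c_2/2$, this event occurs and in addition $f(0)\geq c_1$, $\theta+4\pi/\sqrt T\leq1$, and the remainder in \eqref{ripple} is at most $\eta/8$. Here \eqref{ripple} is used only when component $i$ is revealed. On this event, $f=f(0)e^{\mathcal L}\geq c_3>0$ on $[0,4\pi]$.

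\emph{Distance from every normal law.} Consider the third difference
\[
\mathsf D v(h)=v(h+3\pi)-3v(h+2\pi)+3v(h+\pi)-v(h).
\]
It annihilates quadratics and $\sin^2(\varphi+h)$, and it multiplies $\sin(\varphi+h)$ by $-8$. So, on the event above, for every normal density $\phi$ and every $h\in[0,\pi]$,
\[
|\mathsf D\log(f/\phi)(h)|\geq8\eta\,|Z_i+\eta\sin\varphi|\,|\sin(\varphi+h)|-\eta .
\]
This is at least $3\eta$ wherever $|\sin(\varphi+h)|\geq1/2$, which is a set of length $2\pi/3$. For each such $h$, one of the four points $h+j\pi$ has $|\log(f/\phi)|\geq3\eta/8$. Since $f\geq c_3$ there, $\int|f-\phi|\geq c_4\eta$.

For large $Q$ this holds at each of the $N$ sample sizes. Hence, for every report, the expected total variation distance between the posterior and the reported normal law is at least $c_5N^{-1/2}$. This distance is the largest advantage of a test. Taking for $N$ the largest integer below $c_5^2\varepsilon^{-2}$ completes the proof.
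\end{proof}

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Altissimo, F. and A. Mele (2009). Simulated non-parametric estimation of dynamic models. \emph{Review of Economic Studies} 76.

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proceedings of the American Mathematical Society} 6.

Barbour, A. D. (1990). Stein's method for diffusion approximations. \emph{Probability Theory and Related Fields} 84.

Bhattacharya, R. N. and R. Ranga Rao (1976). \emph{Normal Approximation and Asymptotic Expansions}. Wiley.

B\l{}asiok, J., P. Gopalan, L. Hu, A. T. Kalai and P. Nakkiran (2024). Loss minimization yields multicalibration for large neural networks. \emph{Innovations in Theoretical Computer Science}.

Calzolari, G., G. Fiorentini and E. Sentana (2004). Constrained indirect estimation. \emph{Review of Economic Studies} 71.

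Carrasco, M., M. Chernov, J.-P. Florens and E. Ghysels (2007). Efficient estimation of general dynamic models with a continuum of moment conditions. \emph{Journal of Econometrics} 140.

Dwork, C., M. P. Kim, O. Reingold, G. N. Rothblum and G. Yona (2021). Outcome indistinguishability. \emph{Symposium on Theory of Computing}.

Dwork, C. and P. Tankala (2025). Efficient and private property testing via indistinguishability. arXiv:2511.03653.

Frazier, D. T. and E. Renault (2020). Indirect inference with(out) constraints. \emph{Quantitative Economics} 11. arXiv:1607.06163.

Gallant, A. R. and J. R. Long (1997). Estimating stochastic differential equations efficiently by minimum chi-squared. \emph{Biometrika} 84.

Gallant, A. R. and G. Tauchen (1996). Which moments to match? \emph{Econometric Theory} 12.

G\"otze, F. (1991). On the rate of convergence in the multivariate CLT. \emph{Annals of Probability} 19.

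Gourieroux, C., A. Monfort and E. Renault (1993). Indirect inference. \emph{Journal of Applied Econometrics} 8.

Hall, P. and C. C. Heyde (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Jetchev, D. and K. Pietrzak (2014). How to fake auxiliary input. \emph{Theory of Cryptography Conference}.

Jiang, H., Y. Wang and Y. Yang (2026). Likelihood-free inference via structured score matching. arXiv:2603.29054.

Kaji, T., E. Manresa and G. Pouliot (2023). An adversarial approach to structural estimation. \emph{Econometrica} 91.

Marcussen, C., A. Putterman and S. Vadhan (2025). Characterizing the distinguishability of product distributions through multicalibration. arXiv:2412.03562.

Nickl, R. and B. M. P\"otscher (2010). Efficient simulation-based minimum distance estimation and indirect inference. \emph{Mathematical Methods of Statistics} 19.

Rosa, P. (2026). Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.

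Smith, A. A. (1993). Estimating nonlinear time-series models using simulated vector autoregressions. \emph{Journal of Applied Econometrics} 8.

Trevisan, L., M. Tulsiani and S. Vadhan (2009). Regularity, boosting, and efficiently simulating every high-entropy distribution. \emph{Conference on Computational Complexity}.

Wieck-Sosa, M. and C. R. Shalizi (2026). Estimating dynamic models by matching random features. arXiv:2607.21916.

Yan, G., M. Beaumont and D. Prangle (2026). Neural composite likelihood estimation: simulation based inference for time series. arXiv:2609.21762.

\end{document}
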